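\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fit}{\textnormal{\textsc{Fit}}}
\newcommand{\Sweep}{\textnormal{\textsc{Sweep}}}
\newcommand{\Witness}{\textnormal{\textsc{Witness}}}

\title{A Short Proof of Sample-Optimal Density Estimation\\ in Nearly-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
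We give a short proof of the theorem of Acharya, Diakonikolas, Li, and Schmidt on agnostically learning piecewise polynomial densities. Suppose that a univariate density $f$ is within $L_1$-distance $\OPT$ of a function with $t$ polynomial pieces of degree $d$. The theorem says that $n=O_\gamma(t(d+1)/\eps^2)$ samples and $\Otilde(n\cdot\mathrm{poly}(d+1))$ time suffice to find a degree-$d$ hypothesis with $O_\gamma(t)$ pieces and error $(3+\gamma)\OPT+\eps$.

Our algorithm has three levels: (i) a left-to-right sweep that holds all pieces to the same error threshold, (ii) a perceptron-type update that fits one piece, and (iii) a dynamic program on a fixed grid that finds the direction of the update. It needs no cutting-plane method, root finding, or bounds on polynomial coefficients, and one argument covers continuous and discrete domains. The only results we quote are the VC inequality and A.~A.~Markov's inequality for polynomials.
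\end{abstract}

\section{Introduction}

Recovering a probability density from samples is a basic task in statistics, and it requires some structural assumption on the density. On the line, one assumption covers many cases of interest: that the density is close to a piecewise polynomial. Mixtures of Gaussian, log-concave, and Poisson distributions all have this property. Chan, Diakonikolas, Servedio, and Sun~\cite{CDSS14} learned piecewise polynomial densities in polynomial time. Acharya, Diakonikolas, Li, and Schmidt~\cite{ADLS17} then obtained the optimal number of samples together with a nearly-linear running time.

The proof in~\cite{ADLS17} is long, mainly because of the subroutine that fits a single polynomial to the samples in an interval. In this paper we prove the same theorem with a different algorithm, whose analysis takes about three pages.

\subsection{Our results and techniques}

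\noindent{\bf Preliminaries.}
The domain $I$ is a known bounded interval with Lebesgue measure (the \emph{continuous case}) or the set $[N]$ with counting measure (the \emph{discrete case}). Let $\mathcal{P}_{t,d}$ consist of the functions that agree with a polynomial of degree at most $d$ on each part of some partition of $I$ into at most $t$ intervals. For a density $f$ on $I$, put $\OPT_{t,d}(f)=\inf_{q\in\mathcal{P}_{t,d}}\norm{f-q}_1$. As in~\cite{ADLS17}, time is measured on a real RAM. In the discrete case we also use integer division.

\medskip
\noindent{\bf Our Results.}
We prove Theorem~1 of~\cite{ADLS17} in the following explicit form.

\begin{theorem}[Main]\label{thm:main}
Let $t\ge1$ and $d\ge0$ be integers and let $\eps,\gamma\in(0,1]$. There is an algorithm that takes $n=O(t(d+1)/(\gamma\eps^2))$ samples from an arbitrary density $f$ on $I$, spends time $O_\gamma(n(d+1)^6\log^3n)$, and returns $h\in\mathcal{P}_{O(t/\gamma),d}$ such that, with probability at least $9/10$,
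\[
\norm{h-f}_1\le(3+\gamma)\,\OPT_{t,d}(f)+\eps .
\]
\end{theorem}

Larger $\gamma$ is covered by $\gamma=1$, and larger $\eps$ by $h=0$. The number of pieces has the same dependence on $\gamma$ as in~\cite{ADLS17}. Their theorem leaves the polynomial in $d$ unspecified. Their analysis gives the exponent $\omega+2$, where $\omega$ is the matrix multiplication exponent, so our exponent $6$ is a price of the simplification.

The theorem puts no sign constraint on $h$ or on its competitors. The construction in~\cite{ADLS17} takes both to be non-negative, and Appendix~\ref{app:nonneg} proves that variant as well.

\medskip
\noindent{\bf Our Techniques.}
Like~\cite{CDSS14,ADLS17}, we follow the minimum-distance method~\cite{Yat85,DL01}. On each piece, the hypothesis is compared with the empirical distribution $\fhat$ in the $\A_{d+1}$-norm, which is the largest total discrepancy on $d+1$ disjoint intervals. The algorithm of~\cite{ADLS17} chooses pieces by iterative merging and fits them by Vaidya's cutting-plane method. Its separation oracle combines approximate root finding with an algorithm for maximum-scoring segment sets. We replace these three components using three observations.

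First, \emph{a common error threshold measures $\OPT$}. We sweep from left to right and end a piece where a fit with error $\lambda$ fails. We raise $\lambda$ until there are fewer than $K=O(t/\gamma)$ failures. The last sweep has total error at most about $K\lambda$, while the $K$ disjoint failures of the sweep before it show that $K\lambda$ is at most about $\OPT+\eps$. These two inequalities replace the three-case analysis of merging.

Second, \emph{the fitting problem is well conditioned}. For polynomials on an interval, the normalized $L_1$- and $L_2$-norms agree up to a factor $O(d+1)$. Hence subgradient steps in $L_2$ converge geometrically, and the analysis never looks at coefficients.

Third, \emph{between consecutive samples the residual is a polynomial}. There $p-\fhat$ equals $p$, so its $L_1$-norm is at most the very error we want to compute. By Markov's inequality, a fixed grid therefore captures that error up to a factor close to $1$, whatever the sign of $p$. This removes the need to find roots.

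\subsection{Related work}

The closest work is~\cite{ADLS17}. From it we keep the local $\A_{d+1}$-norms, the initial partition into samples and gaps, and the use of the worst intervals as a separating direction. We also keep the observation that most members of a large disjoint family of intervals avoid the breakpoints of the competitor.

Hao, Jain, Orlitsky, and Ravindrakumar~\cite{HJOR20} gave a simple estimator based on interpolation. Its factor is below $3$ for $d\le8$, but its sample bound for $t$ pieces has an extra logarithm. Their later estimator~\cite{HJOR22} approaches the factor $2$ by post-processing the output of~\cite{ADLS17}. Compton and Li~\cite{CL26} adapt the merging algorithm to Hellinger distance, and Afzali, Ashtiani, and Sabato~\cite{AAS26} use it as a subroutine for private learning. We know of no earlier proof of the full theorem that avoids the machinery of~\cite{ADLS17}.

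Our tools are classical. Equalizing local errors is a standard device in nonlinear approximation~\cite{DeV98}. Greedy segmentation at a fixed threshold, with a search over the threshold, is used for maximum-error histograms~\cite{GS07,KSM07}. Li, Chan, Yiu, and Jensen~\cite{LCYJ21} combine greedy segmentation with doubling search~\cite{BY76} to fit polynomials to a cumulative function in the supremum norm. Our update is a form of the relaxation method~\cite{Agm54,MS54}, and its geometric convergence under a condition-number bound follows the pattern of~\cite{Pol69,Gof77}. Our contribution is to show, through the observations above, that these tools suffice for Theorem~\ref{thm:main}.

\medskip
\noindent{\bf Paper Structure.}
Section~\ref{sec:prelims} collects basic facts, and Section~\ref{sec:outline} states what each level guarantees. Sections~\ref{sec:sweep}--\ref{sec:witness} treat the levels from the top down.

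\section{Preliminaries}\label{sec:prelims}

Throughout, $k=d+1$, and a \emph{polynomial} has degree at most $d$ unless we say otherwise. An \emph{interval} of $I$ is the intersection of $I$ with a real interval; it may be empty or a single point. Its measure $|J|$ and the norms $\norm{\cdot}_{1,J}$ and $\norm{\cdot}_{2,J}$ refer to the measure on $I$. The empirical distribution $\fhat$ gives mass $1/n$ to each sample. In the continuous case the samples are almost surely distinct, and we assume that they are.

For an integrable function or signed measure $g$, let $g(A)$ be its mass on $A$, and define
\[
\norm{g}_{\A_r,J}=\sup\Big\{\sum_{i=1}^r|g(A_i)| \;:\; A_1,\dots,A_r\subseteq J\text{ disjoint intervals}\Big\}.
\]
This is a seminorm, and it is monotone in $r$ and $J$. We abbreviate $\norm{g}_J=\norm{g}_{\A_k,J}$ and $\norm{g}_{\A_r}=\norm{g}_{\A_r,I}$.

\begin{fact}\label{fact:basic}
(a) Every polynomial $p$ satisfies $\norm{p}_J=\norm{p}_{1,J}$.

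(b) If $q$ is integrable and $L_1,\dots,L_s$ are disjoint intervals, then
\[
\sum_{i=1}^s\norm{q-\fhat}_{L_i}\le\norm{q-f}_1+\norm{f-\fhat}_{\A_{sk}}.
\]
\end{fact}
\begin{proof}
Always $\norm{g}_J\le\norm{g}_{1,J}$. For (a), split $J$ into at most $k$ intervals on which $p$ does not change sign. For (b), sum the inequalities $\norm{q-\fhat}_{L_i}\le\norm{q-f}_{1,L_i}+\norm{f-\fhat}_{L_i}$.
\end{proof}

We quote two textbook results.

\begin{fact}[VC inequality; {\cite[Chapters 3 and 4]{DL01}}]\label{fact:vc}
There is an absolute constant $c$ such that $\mathbb{E}\norm{f-\fhat}_{\A_r}\le c\sqrt{r/n}$ for all $f$, $r$, and $n$.
\end{fact}

This is the bound $\mathbb{E}\sup_A|f(A)-\fhat(A)|=O(\sqrt{V/n})$ for a class of VC dimension $V$. Unions of $r$ intervals have $V\le2r$, and grouping the $A_i$ by the sign of their discrepancy costs a factor $2$.

\begin{fact}[A.~A.~Markov; {\cite[Chapter 3]{Che82}}]\label{fact:markov}
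On a closed real interval of length $L>0$, every polynomial $p$ of degree at most $d$ satisfies $\max|p'|\le(2d^2/L)\max|p|$.
\end{fact}

We use Fact~\ref{fact:markov} through a standard Nikolskii-type inequality. The passage to integer points is in the spirit of~\cite{EZ64}.

\begin{lemma}\label{lem:sup}
Let $\kappa=16k^2$. For every polynomial $p$ and every interval $J$ with $|J|>0$,
\[
\sup_J|p|\le\kappa\,\norm{p}_{1,J}/|J|,
\qquad\text{and hence}\qquad
|J|\cdot\norm{p}_{2,J}^2\le\kappa\,\norm{p}_{1,J}^2 .
\]
\end{lemma}
\begin{proof}
Let $\ell=|J|/(4k^2)$. In the discrete case with $\ell<1$, the claim follows from $\sup_J|p|\le\norm{p}_{1,J}$. Otherwise, let $\bar J$ be the closure of $J$ in the continuous case, and the real interval $[a,b+1]$ if $J=\{a,\dots,b\}$. It has length $|J|$. Put $S=\max_{\bar J}|p|$. By Fact~\ref{fact:markov}, $|p'|\le2k^2S/|J|=S/(2\ell)$ on $\bar J$. So $|p|\ge S/2$ on a real interval $[u,u+\ell)\subseteq\bar J$ next to a maximizer. This interval meets $J$ in measure $\ell$ in the continuous case, and at least $\lfloor\ell\rfloor\ge\ell/2$ in the discrete case. Thus $\norm{p}_{1,J}\ge S\ell/4=S|J|/\kappa$.
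\end{proof}

Finally, masses of a polynomial $p$ are easy to compute. In time $O(k^2)$ we can solve a triangular system for a polynomial $P$ of degree at most $k$ with $P'=p$, or with $P(x)-P(x-1)=p(x)$ in the discrete case. The mass of $p$ on an interval is then a difference of two values of $P$, and costs $O(k)$.

\section{Paper outline}\label{sec:outline}

Fix the parameters
\[
\theta=\gamma/10,\qquad K=\lceil t/\theta\rceil,\qquad n=\lceil CKk/\eps^2\rceil,
\]
where $C$ is a large absolute constant. The samples divide $I$ into at most $2n+1$ \emph{blocks}: the distinct sample points, and the maximal non-empty intervals without samples, which we call \emph{gaps}. A \emph{run} is a union of consecutive blocks.

\paragraph{Level 1: The sweep (Section~\ref{sec:sweep}).}
The top level divides $I$ into runs and proves Theorem~\ref{thm:main}. It uses the lower levels only through the next lemma.

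\paragraph{Level 2: Fitting one polynomial (Section~\ref{sec:fit}).}
This level decides, up to a small relative slack, whether a run admits a fit with error $\lambda$.

\begin{lemma}\label{lem:fit}
Given a run $J$ of $m$ blocks and $\lambda\ge1/n$, the deterministic procedure $\Fit(J,\lambda)$ takes time $O_\gamma(mk^6\log n)$ and either returns a polynomial or fails.
\begin{enumerate}
\item[(a)] If it returns $p$, then $\norm{p-\fhat}_J\le\lambda/(1-\theta)$.
\item[(b)] If it fails, then $\norm{q-\fhat}_J>(1-\theta)\lambda$ for every polynomial $q$.
\end{enumerate}
\end{lemma}

\paragraph{Level 3: Finding a witness (Section~\ref{sec:witness}).}
A \emph{test function} on $J$ is a function $\varphi=\sum_{i=1}^k\sigma_i\mathbf{1}_{A_i}$ with signs $\sigma_i=\pm1$ and disjoint intervals $A_i\subseteq J$. We write $\ip{\cdot}{\cdot}$ for integration over $J$, so that $\ip{\varphi}{g}=\sum_i\sigma_ig(A_i)\le\norm{g}_J$. The bottom level finds a test function for which this is nearly an equality.

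\begin{lemma}\label{lem:witness}
Given a run $J$ of $m$ blocks and a polynomial $p$, the deterministic procedure $\Witness(J,p)$ takes time $O_\gamma(mk^4)$. It returns a test function $\varphi$ on $J$ and the value $v=\ip{\varphi}{p-\fhat}$, which satisfies $v\ge(1-\theta)\norm{p-\fhat}_J$.
\end{lemma}

\section{The sweeping algorithm}\label{sec:sweep}

\subsection{Description of the sweep}

A single block $B$ needs no fitting. Let $c_B$ be the constant $\fhat(B)$ in the discrete case and $0$ in the continuous case. Then
\begin{equation}\label{eq:block}
\norm{c_B-\fhat}_B\le1/n .
\end{equation}
Indeed, the left side is $1/n$ for a sample point in the continuous case, and $0$ otherwise.

Algorithm~\ref{alg:sweep} repeatedly finds a prefix of the remaining domain on which $\Fit$ succeeds, but fails once the next block is added. That block becomes a piece of its own. This keeps the failed runs disjoint, which we need for the factor $3+\gamma$.

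\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Function{Sweep}{$\lambda$}
\State $R\gets I$
\While{$R\ne\emptyset$}
  \State Let $R_j$ be the union of the first $j$ blocks of $R$ (all of $R$ if it has fewer).
  \State Call $\Fit(R_j,\lambda)$ for $j=1,2,4,\dots$ until a call fails or $R_j=R$.
  \If{no call failed}
    \State Set $h=\Fit(R,\lambda)$ on $R$, and let $R\gets\emptyset$.
  \Else
    \State Bisect to find $j\ge0$ such that $\Fit(R_j,\lambda)$ succeeds and $\Fit(R_{j+1},\lambda)$ fails.
    \State Set $h=\Fit(R_j,\lambda)$ on $R_j$, and $h=c_B$ on the block $B=R_{j+1}\setminus R_j$.
    \State Record $R_{j+1}$ as an \emph{obstruction}, and let $R\gets R\setminus R_{j+1}$.
  \EndIf
\EndWhile
\EndFunction
\Statex
\Function{Estimate}{$t,d,\eps,\gamma$}
\State Draw and sort $n$ samples, and let $\lambda\gets1/n$.
\State \textbf{while} $\Sweep(\lambda)$ records at least $K$ obstructions \textbf{do} $\lambda\gets\lambda/(1-\theta)$
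\State \textbf{return} the function $h$ built by the last sweep
\EndFunction
\end{algorithmic}
\caption{Density estimation by sweeping.}
\label{alg:sweep}
\end{algorithm}

The empty prefix $R_0$ counts as a success. The bisection starts from the last successful index and the failed one, and it keeps a success at its lower end and a failure at its upper end. In particular, it does not require the outcome of $\Fit$ to be monotone in $j$.

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:fit}]
We begin with the running time. An iteration of $\Sweep$ that removes $m$ blocks from $R$ makes $O(\log n)$ calls to $\Fit$, each on at most $2m$ blocks. So a sweep takes time $O_\gamma(nk^6\log^2n)$. Once $(1-\theta)\lambda\ge1$, no call fails, by Lemma~\ref{lem:fit}(b) with $q=0$. Hence there are $O_\gamma(\log n)$ sweeps.

The last sweep has fewer than $K$ obstructions. Its output $h$ therefore has at most $K$ pieces produced by $\Fit$ and fewer than $K$ pieces of the form $c_B$, so $h\in\mathcal{P}_{2K,d}$.

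We turn to the error. Let $\lambda$ be the final threshold, fix any $q\in\mathcal{P}_{t,d}$, and put
\[
\eta=\norm{f-\fhat}_{\A_{3Kk}},\qquad \Delta=\norm{q-f}_1+\eta .
\]
By Fact~\ref{fact:basic}(b), the sum of $\norm{q-\fhat}_L$ over at most $3K$ disjoint intervals $L$ is at most $\Delta$.

\emph{The last sweep bounds the error in terms of $\lambda$.}
Cut the pieces of $h$ at the breakpoints of $q$, of which there are fewer than $t$. This gives at most $2K+t\le3K$ intervals $L$, and $h-q$ is a polynomial on each. At most $K+t$ of them lie in pieces produced by $\Fit$, where Lemma~\ref{lem:fit}(a) applies. At most $K+t$ lie in the other pieces, where~\eqref{eq:block} applies. By Fact~\ref{fact:basic}(a),
\begin{equation}\label{eq:upper}
\norm{h-q}_1=\sum_L\norm{h-q}_L
\le\sum_L\norm{h-\fhat}_L+\Delta
\le(K+t)\Big(\frac{\lambda}{1-\theta}+\frac1n\Big)+\Delta .
\end{equation}

\emph{The previous sweep bounds $\lambda$.}
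If $\lambda>1/n$, then $\Sweep((1-\theta)\lambda)$ recorded at least $K$ disjoint obstructions. A breakpoint of $q$ splits at most one of them, so we can choose $K-t$ obstructions $W$ on which $q$ is a single polynomial. Each has $\norm{q-\fhat}_W>(1-\theta)^2\lambda$ by Lemma~\ref{lem:fit}(b), and these norms sum to at most $\Delta$. Thus, in all cases,
\begin{equation}\label{eq:lower}
\lambda\le\frac{\Delta}{(1-\theta)^2(K-t)}+\frac1n .
\end{equation}

Since $t\le\theta K$, we have $(K+t)/(K-t)\le(1-\theta)^{-2}$. Since $\theta\le1/10$, we have $(1-\theta)^{-5}\le1/(1-5\theta)\le1+\gamma$. Substituting~\eqref{eq:lower} into~\eqref{eq:upper} now gives $\norm{h-q}_1\le(2+\gamma)\Delta+3K/n$. Add $\norm{q-f}_1$ and take the infimum over $q$ to obtain
\begin{equation}\label{eq:final}
\norm{h-f}_1\le(3+\gamma)\,\OPT_{t,d}(f)+3\eta+3K/n .
\end{equation}
For large $C$ we have $K/n\le\eps/6$, and Fact~\ref{fact:vc} gives $\mathbb{E}\,\eta\le\eps/60$. So $\eta\le\eps/6$ with probability at least $9/10$, and the theorem follows.
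\end{proof}

The same proof handles an unbounded interval $I$. Set $h=0$ on the unbounded gaps and sweep the rest. This adds at most two pieces, both satisfying~\eqref{eq:block}, and the counts used for~\eqref{eq:upper} remain valid.

\section{Fitting a polynomial on one interval}\label{sec:fit}

Let $\Pi$ be the orthogonal projection of $L_2(J)$ onto the polynomials. Algorithm~\ref{alg:fit} finds a test function that exposes the error of the current polynomial, and moves against its projection. The number of rounds is
\[
T=1+\big\lceil\rho^{-1}\ln(n^2/\rho)\big\rceil,\qquad\text{where }\rho=\theta^2/(9\kappa).
\]
The division by $|J|$ is safe. A run of measure zero is a single sample in the continuous case, and then $v\le1/n\le\lambda$ in the first round.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Function{Fit}{$J,\lambda$}
\State $p\gets0$
\For{$T$ rounds}
  \State $(\varphi,v)\gets\Witness(J,p)$
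  \State \textbf{if} $v\le\lambda$ \textbf{then return} $p$
  \State $p\gets p-(\theta v/|J|)\,\Pi\varphi$
\EndFor
\State \textbf{fail}
\EndFunction
\end{algorithmic}
\caption{Fitting a polynomial at a given threshold.}
\label{alg:fit}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:fit}, given Lemma~\ref{lem:witness}]
The normal equations for $\Pi\varphi$ have entries $\ip{x^i}{x^j}$ and $\ip{\varphi}{x^i}$ for $0\le i,j\le d$. They can be formed and solved in time $O(k^3)$. (If $J$ has fewer than $k$ points, any solution will do.) Each of the $T=O_\gamma(k^2\log n)$ rounds therefore takes time $O_\gamma(mk^4)$. Part (a) is immediate from Lemma~\ref{lem:witness}.

For (b), suppose that $\Fit$ fails although some polynomial $q$ has $\norm{q-\fhat}_J\le(1-\theta)\lambda$. We track the potential
\[
D=|J|\cdot\norm{p-q}_{2,J}^2 .
\]
Every round has $v>\lambda$. Since $p-q$ is a polynomial,
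\[
\ip{\Pi\varphi}{p-q}=\ip{\varphi}{p-q}=v-\ip{\varphi}{q-\fhat}\ge v-(1-\theta)\lambda\ge\theta v .
\]
Also $\norm{\Pi\varphi}_{2,J}^2\le\norm{\varphi}_{2,J}^2\le|J|$. Hence the potential after the update is
\begin{equation}\label{eq:drop}
D'=D-2\theta v\ip{\Pi\varphi}{p-q}+\theta^2v^2\,\frac{\norm{\Pi\varphi}_{2,J}^2}{|J|}\le D-\theta^2v^2 .
\end{equation}
On the other hand, Fact~\ref{fact:basic}(a) and Lemma~\ref{lem:witness} give
\[
\norm{p-q}_{1,J}\le\norm{p-\fhat}_J+\norm{q-\fhat}_J\le\frac{v}{1-\theta}+v\le3v ,
\]
so $D\le9\kappa v^2$ by Lemma~\ref{lem:sup}. With~\eqref{eq:drop}, this yields $D'\le(1-\rho)D$.

In the first round $v\le\fhat(J)\le1$, so $D\le9\kappa$. At the start of round $T$ we therefore have $D\le9\kappa e^{-\rho(T-1)}\le\theta^2/n^2<\theta^2v^2$. Then~\eqref{eq:drop} gives $D'<0$, a contradiction.
\end{proof}

\section{Computing a witness}\label{sec:witness}

Let $M=\lceil2k\kappa/\theta\rceil$. Cut each gap $G$ into at most $2M$ intervals, called \emph{cells}, each of which is a single point or has measure at most $|G|/M$. In the continuous case, use $M$ equal parts. In the discrete case, use parts of $\max\{1,\lfloor|G|/M\rfloor\}$ points, the last possibly shorter. Each sample point is also a cell. The procedure $\Witness(J,p)$ maximizes $\ip{\varphi}{p-\fhat}$ over the test functions on $J$ whose intervals are unions of cells.

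\begin{proof}[Proof of Lemma~\ref{lem:witness}]
We first show how to find the maximum. The run $J$ has $s\le2Mm$ cells. Compute the mass $S_i$ of $p-\fhat$ on the first $i$ cells, for $0\le i\le s$. Let $V(i,j)$ be the best value attainable with at most $j$ intervals within the first $i$ cells. Then $V(0,j)=V(i,0)=0$. Cell $i$ is either unused or ends an interval, so
\[
V(i,j)=\max\Big\{V(i-1,j),\ \max_{\sigma=\pm1}\Big[\sigma S_i+\max_{0\le a<i}\big(V(a,j-1)-\sigma S_a\big)\Big]\Big\}.
\]
The innermost maximum can be updated in constant time as $i$ grows. We thus obtain $v=V(s,k)$, and $\varphi$ by backtracking, in total time $O(k^2+ks)=O_\gamma(mk^4)$.

It remains to compare $v$ with $E=\norm{p-\fhat}_J$. A gap $G\subseteq J$ contains no samples, so by Fact~\ref{fact:basic}(a),
\begin{equation}\label{eq:gap}
\norm{p}_{1,G}=\norm{p}_G=\norm{p-\fhat}_G\le E .
\end{equation}
Take any $k$ disjoint intervals in $J$, and shrink each to the union of the cells it contains. This discards at most $2k$ fragments, each a non-empty proper part of a cell. Such a cell is not a single point, so it lies in a gap $G$ and has measure at most $|G|/M$. By Lemma~\ref{lem:sup} and~\eqref{eq:gap}, the mass of $p-\fhat$ on the fragment has absolute value at most
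\[
\frac{|G|}{M}\,\sup_G|p|\le\frac{\kappa E}{M}.
\]
The total loss is at most $2k\kappa E/M\le\theta E$. Taking the supremum over the $k$ intervals gives $v\ge(1-\theta)E$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{HJOR22}
\small

\bibitem[AAS26]{AAS26}
M.~Afzali, H.~Ashtiani, and S.~Sabato.
Efficient agnostic learning of univariate densities under local differential privacy.
arXiv:2610.21033, 2026.

\bibitem[ADLS17]{ADLS17}
J.~Acharya, I.~Diakonikolas, J.~Li, and L.~Schmidt.
Sample-optimal density estimation in nearly-linear time.
In \emph{SODA}, 2017. arXiv:1506.00671, June 2015.

\bibitem[Agm54]{Agm54}
S.~Agmon.
The relaxation method for linear inequalities.
\emph{Canadian Journal of Mathematics}, 6, 1954.

\bibitem[BY76]{BY76}
J.~L. Bentley and A.~C. Yao.
An almost optimal algorithm for unbounded searching.
\emph{Information Processing Letters}, 5, 1976.

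\bibitem[CDSS14]{CDSS14}
S.~Chan, I.~Diakonikolas, R.~A. Servedio, and X.~Sun.
Efficient density estimation via piecewise polynomial approximation.
In \emph{STOC}, 2014. arXiv:1305.3207.

\bibitem[Che82]{Che82}
E.~W. Cheney.
\emph{Introduction to Approximation Theory}. Chelsea, second edition, 1982.

\bibitem[CL26]{CL26}
S.~Compton and J.~Li.
Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more.
arXiv:2606.11469, 2026.

\bibitem[DeV98]{DeV98}
R.~A. DeVore.
Nonlinear approximation.
\emph{Acta Numerica}, 7, 1998.

\bibitem[DL01]{DL01}
L.~Devroye and G.~Lugosi.
\emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem[EZ64]{EZ64}
H.~Ehlich and K.~Zeller.
Schwankung von Polynomen zwischen Gitterpunkten.
\emph{Mathematische Zeitschrift}, 86, 1964.

\bibitem[Gof77]{Gof77}
J.-L. Goffin.
On convergence rates of subgradient optimization methods.
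\emph{Mathematical Programming}, 13, 1977.

\bibitem[GS07]{GS07}
S.~Guha and K.~Shim.
A note on linear time algorithms for maximum error histograms.
\emph{IEEE Transactions on Knowledge and Data Engineering}, 19(7), 2007.

\bibitem[HJOR20]{HJOR20}
Y.~Hao, A.~Jain, A.~Orlitsky, and V.~Ravindrakumar.
SURF: A simple, universal, robust, fast distribution learning algorithm.
In \emph{NeurIPS}, 2020. arXiv:2002.09589.

\bibitem[HJOR22]{HJOR22}
Y.~Hao, A.~Jain, A.~Orlitsky, and V.~Ravindrakumar.
TURF: A two-factor, universal, robust, fast distribution learning algorithm.
In \emph{ICML}, 2022. arXiv:2202.07172.

\bibitem[KSM07]{KSM07}
P.~Karras, D.~Sacharidis, and N.~Mamoulis.
Exploiting duality in summarization with deterministic guarantees.
In \emph{KDD}, 2007.

\bibitem[LCYJ21]{LCYJ21}
Z.~Li, T.~N. Chan, M.~L. Yiu, and C.~S. Jensen.
PolyFit: Polynomial-based indexing approach for fast approximate range aggregate queries.
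In \emph{EDBT}, 2021. arXiv:2003.08031.

\bibitem[MS54]{MS54}
T.~S. Motzkin and I.~J. Schoenberg.
The relaxation method for linear inequalities.
\emph{Canadian Journal of Mathematics}, 6, 1954.

\bibitem[Pol69]{Pol69}
B.~T. Polyak.
Minimization of unsmooth functionals.
\emph{USSR Computational Mathematics and Mathematical Physics}, 9, 1969.

\bibitem[Yat85]{Yat85}
Y.~G. Yatracos.
Rates of convergence of minimum distance estimators and Kolmogorov's entropy.
\emph{Annals of Statistics}, 13, 1985.

\end{thebibliography}

\appendix
\section{Non-negative hypotheses}\label{app:nonneg}

This appendix is not needed for Theorem~\ref{thm:main}. Replacing $h$ by $\max\{h,0\}$ never increases the error, but it can multiply the number of pieces by $k$. A second kind of update in $\Fit$ avoids this loss.

\begin{proposition}
If $\OPT_{t,d}(f)$ is defined using only the non-negative members of $\mathcal{P}_{t,d}$, then Theorem~\ref{thm:main} holds with $h\ge0$ and running time $O_\gamma(n\cdot\mathrm{poly}(k)\log^3n)$.
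\end{proposition}

\begin{proof}
Take $\theta=\gamma/14$, and use $\rho=\theta^2/(9\kappa^3)$ in the definition of $T$. If $|J|=0$, then $\Fit$ returns $0$ as before. Otherwise we change only the rounds with $v\le\lambda$. In such a round $\norm{p-\fhat}_J\le2\lambda$. Put $\mu=\theta\lambda/|J|$.

\emph{Finding a near-minimum.}
We first find $x\in J$ with $p(x)\le\inf_Jp+\mu$. In the discrete case with $|J|\le2\kappa m$, we try every point. In all other cases, the sample points carry at most half of $\norm{p}_{1,J}$ by Lemma~\ref{lem:sup}, and each gap carries at most $2\lambda$ by~\eqref{eq:gap}. Hence $\norm{p}_{1,J}\le4m\lambda$. The bounds on $p'$ and $S$ in the proof of Lemma~\ref{lem:sup} then give $|p'|\le8k^2\kappa m\lambda/|J|^2$ on $\bar J$. So it suffices to try $O(k^2\kappa m/\theta)$ evenly spaced points of $J$.

\emph{The new update.}
If $p(x)\ge-\mu$, we return $p+2\mu$. This polynomial is non-negative on $J$, and its error is at most $\lambda/(1-\theta)+2\theta\lambda\le\lambda/(1-\theta)^3$. Otherwise, use the normal equations to find a polynomial $g$ with $\ip{g}{r}=r(x)$ for all polynomials $r$. Set $p\gets p+(\theta\lambda/\kappa^2)g$ and go to the next round.

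\emph{Convergence.}
Suppose that a polynomial $q\ge0$ on $J$ has $\norm{q-\fhat}_J\le(1-\theta)\lambda$, and define $D$ as in Section~\ref{sec:fit}. By Lemma~\ref{lem:sup} and Cauchy--Schwarz, $\norm{g}_{2,J}^2=g(x)\le\kappa\norm{g}_{2,J}/\sqrt{|J|}$, so $|J|\cdot\norm{g}_{2,J}^2\le\kappa^2$. Also $\ip{g}{p-q}=p(x)-q(x)<-\mu$. The new update therefore gives
\[
D'<D-2\theta^2\lambda^2/\kappa^2+\theta^2\lambda^2/\kappa^2=D-\theta^2\lambda^2/\kappa^2 ,
\]
while $\norm{p-q}_{1,J}\le3\lambda$ gives $D\le9\kappa\lambda^2$. Thus both kinds of update satisfy $D'\le(1-\rho)D$ and $D'<D-\theta^2/(\kappa n)^2$. The first update is of the old kind because $p=0$, so initially $D\le9\kappa$. If all $T$ rounds made an update, round $T$ would start with $D\le\theta^2/(\kappa n)^2$ and end with $D'<0$, which is impossible.

So Lemma~\ref{lem:fit} holds for non-negative $p$ and $q$, with $(1-\theta)^3$ in part (a) and time $O_\gamma(m\cdot\mathrm{poly}(k)\log n)$. The constants $c_B$ are non-negative. In the proof of Theorem~\ref{thm:main}, the factor $(1-\theta)^{-5}$ becomes $(1-\theta)^{-7}\le1+\gamma$, and~\eqref{eq:final} follows as before.
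\end{proof}

\end{document}
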